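\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{brendle}{Brendle's theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cc}{\mathfrak c}
\newcommand{\hh}{\mathfrak h}
\newcommand{\sss}{\mathfrak s}
\newcommand{\Inf}{[\omega]^\omega}

\title{A short proof that base matrices exist\\ in every regular height from $\hh$ to $\cc$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brendle proved that there is a base matrix of regular height $\vartheta\le\cc$ if either $\mathcal P(\omega)/\mathrm{fin}$ has no strictly decreasing chain of length $\vartheta$, or $\sss\le\vartheta$. We give a short, self-contained proof. We build one dense tree, without reference to the levels of the matrix, and then define all the levels by one formula. The same proof works whenever $\hh\le\vartheta\le\cc$. So the regular heights of base matrices are exactly the regular cardinals in $[\hh,\cc]$, which answers a question of Brendle.
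\end{abstract}

\section{Introduction}

\paragraph{Definitions.}
We work in ZFC. Let $\Inf$ be the set of infinite subsets of $\omega$, and let $A,B\in\Inf$. We write $A\subseteq^*B$ if $A\setminus B$ is finite, and $A\subsetneq^*B$ if in addition $B\setminus A$ is infinite. We say that $A$ \emph{meets} $B$ if $A\cap B$ is infinite, and that $A$ \emph{splits} $B$ if both $B\cap A$ and $B\setminus A$ are infinite. A set that splits $B$ also splits every set that almost contains $B$.

A subfamily of $\Inf$ is
\begin{itemize}
\item \emph{almost disjoint} if no two distinct members meet, and \emph{mad} if in addition every $X\in\Inf$ meets a member;
\item \emph{dense} if every $X\in\Inf$ almost contains a member;
\item \emph{splitting} if every $X\in\Inf$ is split by a member.
\end{itemize}
A family $\cA'$ \emph{refines} $\cA$ if every member of $\cA'$ is almost contained in a member of $\cA$. A \emph{common refinement} of a collection of mad families is a mad family refining all of them. The cardinal $\hh$ is the least size of a collection of mad families with no common refinement, $\sss$ is the least size of a splitting family, and $\cc=2^{\aleph_0}$.

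A \emph{distributivity matrix of height $\vartheta$} is a sequence $(\cA_\gamma:\gamma<\vartheta)$ of mad families with no common refinement, such that $\cA_\delta$ refines $\cA_\gamma$ whenever $\gamma\le\delta$. It is a \emph{base matrix} if moreover $\bigcup_{\gamma<\vartheta}\cA_\gamma$ is dense.

\paragraph{Previous results.}
Balcar, Pelant and Simon \cite{BPS} proved that there is a base matrix of height $\hh$. Balcar, Doucha and Hru\v s\'ak \cite{BDH} extended this to a class of $\sigma$-closed partial orders. Fischer, Koelbing and Wohofsky \cite{FKW1} showed by forcing that there can be a distributivity matrix of regular height greater than $\hh$. The best previous result known to us on the heights of base matrices is the following \cite[Main Theorem~3]{Br}.

\begin{brendle}
Let $\vartheta\le\cc$ be a regular cardinal. Assume that either
\begin{itemize}
\item[\rm(A)] there is no $\subsetneq^*$-decreasing chain of length $\vartheta$ in $\mathcal P(\omega)$, or
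\item[\rm(B)] $\sss\le\vartheta$.
\end{itemize}
Then there is a base matrix of height $\vartheta$.
\end{brendle}

The bound $\vartheta\le\cc$ is left implicit in the preprint's statement. It is used in the proof there, and it is necessary by Corollary~\ref{cor} below. Brendle asked whether it is consistent that some regular $\vartheta$ with $\hh<\vartheta<\cc$ is not the height of a base matrix, or of a distributivity matrix \cite[Question~6]{Br}. We know of no other proof of his theorem and no earlier answer to his question.

\paragraph{What is new.}
We give a simpler proof of Brendle's theorem, in the following stronger form.

\begin{theorem}\label{main}
Let $\vartheta\le\cc$ be a regular cardinal. Assume that either {\rm(A)} holds, or
\begin{itemize}
\item[\rm(B$'$)] some splitting family is the union of at most $\vartheta$ almost disjoint families.
\end{itemize}
Then there is a base matrix of height $\vartheta$.
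\end{theorem}

A family with one member is almost disjoint, so (B) implies (B$'$). Thus Theorem~\ref{main} contains both cases of Brendle's theorem. Its proof, in Section~\ref{sec:proof}, quotes no results. In particular, it does not use the theorem of Balcar, Pelant and Simon.

Condition (B$'$) also follows from $\hh\le\vartheta$, by a standard argument recalled in Section~\ref{sec:cor}. This answers Brendle's question in the negative.

\begin{corollary}\label{cor}
For a regular cardinal $\vartheta$ the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\hh\le\vartheta\le\cc$;
\item[\rm(ii)] there is a base matrix of height $\vartheta$;
\item[\rm(iii)] there is a distributivity matrix of height $\vartheta$.
\end{itemize}
\end{corollary}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Call $\cL\subseteq\Inf$ \emph{laminar} if any two members that meet are $\subseteq^*$-comparable.

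\begin{lemma}\label{lem}
If $\cL$ is laminar and $|\cL|<\cc$, then every $X\in\Inf$ has an infinite subset that is split by no member of $\cL$.
\end{lemma}

\begin{proof}
Suppose that $X$ is a counterexample, and put $Z_\emptyset=X$. Given $Z_s$ with $s\in2^{<\omega}$, choose $L_s\in\cL$ splitting $Z_s$, and put $Z_{s0}=Z_s\cap L_s$ and $Z_{s1}=Z_s\setminus L_s$. No $L\in\cL$ splits both $Z_{s0}$ and $Z_{s1}$, since otherwise $L\cap L_s$, $L_s\setminus L$ and $L\setminus L_s$ would all be infinite.

For each $f\in2^\omega$, pick distinct points, one from each $Z_{f\restriction n}$, and choose $L_f\in\cL$ splitting the set of these points. This set is almost contained in every $Z_{f\restriction n}$, so $L_f$ splits every $Z_{f\restriction n}$. By the previous paragraph $f\mapsto L_f$ is injective, contradicting $|\cL|<\cc$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix almost disjoint families $\cM_\zeta$ $(\zeta<\kappa)$ whose union is splitting. Under (B$'$) take $\kappa\le\vartheta$. Under (A) any choice will do, for instance all one-element subfamilies of $\Inf$. Since $\vartheta\le\cc$, we can enumerate $\Inf\times\vartheta$ as $\{(X_\alpha,\xi_\alpha):\alpha<\cc\}$.

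\medskip\noindent
\textbf{The tree.}
By recursion on $\alpha<\cc$ we choose an infinite $T_\alpha\subseteq X_\alpha$ and $\zeta_\alpha<\kappa$ such that
\begin{itemize}
\item[(1)] no member of $\bigcup_{\zeta\le\zeta_\alpha}\cM_\zeta$ splits $T_\alpha$;
\item[(2)] if $\beta<\alpha$ and $T_\alpha$ meets $T_\beta$, then $T_\alpha\subsetneq^*T_\beta$ and $\zeta_\alpha>\zeta_\beta$.
\end{itemize}
At stage $\alpha$, the family $\{T_\beta:\beta<\alpha\}$ is laminar by (2). Lemma~\ref{lem} gives an infinite $Y\subseteq X_\alpha$ that none of its members splits. Let $\zeta_\alpha$ be least such that some $S\in\cM_{\zeta_\alpha}$ splits $Y$, and put $T_\alpha=Y\cap S$ for such an $S$.

Then (1) holds because $\zeta_\alpha$ is least and $\cM_{\zeta_\alpha}$ is almost disjoint. For (2), suppose that $T_\beta$ meets $T_\alpha$, where $\beta<\alpha$. Then $T_\beta$ meets $Y$ without splitting it, so $T_\alpha\subsetneq^*Y\subseteq^*T_\beta$. Hence $S$ splits $T_\beta$, and (1) for $\beta$ gives $\zeta_\alpha>\zeta_\beta$. This completes the recursion.

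By (2), the sets $T_\alpha$ are pairwise distinct modulo finite sets and form a laminar family. Put
\[
P_\alpha=\{\beta<\cc:T_\alpha\subseteq^*T_\beta\}.
\]
Again by (2), $\alpha$ is the largest element of $P_\alpha$, and as $\beta$ increases through $P_\alpha$, the sets $T_\beta$ are $\subsetneq^*$-decreasing and the ordinals $\zeta_\beta$ are strictly increasing. Therefore
\begin{itemize}
\item[(3)] $|P_\alpha|<\vartheta$ for every $\alpha<\cc$.
\end{itemize}
Indeed, under (A) the chain $(T_\beta:\beta\in P_\alpha)$ has length less than $\vartheta$, and under (B$'$) we have $|P_\alpha|\le|\zeta_\alpha+1|<\vartheta$.

\medskip\noindent
\textbf{The matrix.}
For $\gamma<\vartheta$ define
\[
\cD_\gamma=\{T_\alpha:\xi_\alpha\ge\gamma\},
\qquad
\cA_\gamma=\text{the set of $\subseteq^*$-maximal members of }\cD_\gamma .
\]
Every $T_\alpha\in\cD_\gamma$ is almost contained in a member of $\cA_\gamma$, namely in $T_\beta$ for the least $\beta\in P_\alpha$ with $\xi_\beta\ge\gamma$. That is, $\cD_\gamma$ refines $\cA_\gamma$. If $\gamma\le\delta$, then $\cA_\delta\subseteq\cD_\gamma$, so \emph{$\cA_\delta$ refines $\cA_\gamma$}.

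Distinct members of $\cA_\gamma$ are incomparable, so by laminarity they do not meet. Every $X\in\Inf$ contains a member of $\cD_\gamma$, because the pair $(X,\gamma)$ was enumerated. Hence $X$ meets a member of $\cA_\gamma$. So \emph{$\cA_\gamma$ is mad}.

Finally, let $X\in\Inf$, and choose $\alpha$ with $T_\alpha\subseteq X$. By (3) and the regularity of $\vartheta$, there is $\gamma<\vartheta$ with $\gamma>\xi_\beta$ for all $\beta\in P_\alpha$. Then no member of $\cA_\gamma$ almost contains $T_\alpha$, so none almost contains $X$. As $X$ was arbitrary, \emph{there is no common refinement}. Moreover, some $A\in\cA_\gamma$ meets $T_\alpha$. Since $T_\alpha\not\subseteq^*A$, laminarity gives $A\subseteq^*T_\alpha\subseteq X$. So \emph{$\bigcup_{\gamma<\vartheta}\cA_\gamma$ is dense}.
\end{proof}

\begin{remark}
If mad families are required to be infinite, begin the enumeration with pairwise disjoint sets $X_n$ $(n<\omega)$. Then $P_n=\{n\}$, so $T_n\in\cA_0$ for all $n<\omega$. Thus $\cA_0$ is infinite, and so is every mad family refining it.
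\end{remark}

\section{Proof of Corollary \ref{cor}}\label{sec:cor}

This section is not needed for Brendle's theorem. Apart from Theorem~\ref{main} it uses only standard arguments, which we include for completeness.

\medskip\noindent
(i)$\Rightarrow$(ii). It suffices to verify (B$'$). Let $\cN_\zeta$ $(\zeta<\hh)$ be mad families with no common refinement. Let $\cU$ consist of the infinite sets that are split by no member of $\bigcup_\zeta\cN_\zeta$. Each $Y\in\cU$ meets a member of each $\cN_\zeta$, and is then almost contained in that member. If $\cU$ were dense, a maximal almost disjoint subfamily of $\cU$ would be mad, and hence a common refinement. So some $X\in\Inf$ has no subset in $\cU$. The families
\[
\cM_\zeta=\{A\cap X:A\in\cN_\zeta\text{ and }A\text{ meets }X\}\qquad(\zeta<\hh)
\]
are almost disjoint, and every infinite subset of $X$ is split by a member of their union. Identifying $X$ with $\omega$ gives (B$'$).

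\medskip\noindent
(ii)$\Rightarrow$(iii) holds by definition.

\medskip\noindent
(iii)$\Rightarrow$(i). Let $(\cA_\gamma:\gamma<\vartheta)$ be a distributivity matrix. Then $\hh\le\vartheta$ by the definition of $\hh$. The sets
\[
\cE_\gamma=\{Y\in\Inf:Y\subseteq^*A\text{ for some }A\in\cA_\gamma\}
\]
form a decreasing sequence of subsets of $\Inf$. If $\vartheta>\cc$, then by regularity this sequence is constant from some $\gamma$ on. Then $\cA_\gamma\subseteq\cE_\delta$ for all $\delta<\vartheta$, so $\cA_\gamma$ is a common refinement, a contradiction. \qed

\section{Comparison with the earlier proof}

Three ingredients come from earlier work. Counting the branches of a binary tree of subsets, as in Lemma~\ref{lem}, is the classical device behind the base matrix theorem \cite{BPS}; it also appears in \cite[Theorem~2.1]{BDH} and \cite[Crucial Lemma~4]{Br}. Enumerating pairs $(X_\alpha,\xi_\alpha)$, so that one set may occupy an interval of levels, is taken from \cite{Br}. So is cutting a set by the first member of a splitting family that splits it.

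The simplification comes from separating the tree from the levels. In \cite{Br} all $\vartheta$ levels are built simultaneously, and each new set must be placed in the unfinished matrix at once. The Main Claim there finds a level that is not yet maximal below $X_\alpha$. A further case distinction finds a subset of $X_\alpha$ lying below a branch through all earlier levels. Both steps rest on the Crucial Lemma, whose binary tree has to be synchronized with an increasing $\omega$-sequence of levels.

Here the recursion never mentions the levels or the ordinals $\xi_\alpha$, so there is no level to find, no branch to follow and nothing to synchronize. Madness and refinement follow from taking the maximal members of a decreasing sequence of dense subsets of one tree. The hypotheses (A) and (B$'$) serve only to give the bound (3).

As in \cite{Br}, a set may belong to several levels, and we do not claim that all maximal branches of the matrix are cofinal. For base matrices of regular height greater than $\hh$, the latter is impossible \cite{FKW2}.

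\begin{thebibliography}{9}

\bibitem{BDH}
B.~Balcar, M.~Doucha and M.~Hru\v s\'ak,
\emph{Base tree property},
Order \textbf{32} (2015); arXiv:1211.3350.

\bibitem{BPS}
B.~Balcar, J.~Pelant and P.~Simon,
\emph{The space of ultrafilters on $N$ covered by nowhere dense sets},
Fund. Math. \textbf{110} (1980), 11--24.

\bibitem{Br}
J.~Brendle,
\emph{Base matrices of various heights},
Canad. Math. Bull. \textbf{66} (2023); arXiv:2202.00897.
Numbered references are to the preprint of February 2022.

\bibitem{FKW1}
V.~Fischer, M.~Koelbing and W.~Wohofsky,
\emph{On heights of distributivity matrices},
arXiv:2202.09255. A later version is titled \emph{Refining systems of mad families}.

\bibitem{FKW2}
V.~Fischer, M.~Koelbing and W.~Wohofsky,
\emph{Games on base matrices},
arXiv:2203.02581.

\end{thebibliography}

\end{document}
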